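\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmMain}{Theorem}
\newtheorem{corMain}[thmMain]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Level Sets of High Order Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Dirichlet character of order $d$ to an arbitrary modulus $q$. We prove that, uniformly for $\delta>0$ and $x\ge q^{\delta}$, each non-zero value of $\chi$ is taken at no more than
\[
x\,\rho\Big(\frac{(1-o_{d\to\infty}(1))\log d}{\lceil 1/\delta\rceil\log\log d}\Big)
\]
integers $n\le x$, where $\rho$ is the Dickman function. For fixed $\delta$ this saves a power of $d$. Mangerel, and Mangerel and You, had saved a power of $\log\log d$, under conditions on the factorization of $d$. The proof uses no $L$-functions and applies to every weakly equidistributed completely multiplicative function. In that generality we show that the bound is best possible, including the rounding of $1/\delta$. For $d>q^{1/2+\e}$ and $x$ a power of $\log q$, it goes beyond the bound that the Generalized Riemann Hypothesis yields.

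We also construct characters of any given order with large level sets. Given a zero-free half-plane for Dirichlet $L$-functions, this determines the exact range of $x$ in which all level sets are sparse, provided $\log d\le(\log q)^{1-\e}$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
For an arithmetic function $f$ and $x\ge1$, write
\[
N_f(x):=\max_{\alpha\neq0}|\{n\le x: f(n)=\alpha\}|.
\]
A character $\chi$ modulo $q$ of order $d$ takes each value in $\mu_d$, the group of $d$th roots of unity, exactly $\phi(q)/d$ times in a period. Hence
\begin{equation}\label{eq:period}
N_\chi(x)\le 2x/d\qquad(x\ge q).
\end{equation}
We are interested in how much of \eqref{eq:period} survives when $x$ is far smaller than $q$. This is a quantitative form of the problem of the least $d$th power non-residue, for which see Norton \cite{Nor}.

Mangerel \cite[Thm.~1]{Man} proved that if $q$ is prime and $d$ is squarefree then
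\begin{equation}\label{eq:Man}
N_\chi(x)\ll\frac{x}{(\log\log d)^{1/16}}\quad\text{for } x>q^{\delta},\quad
\delta=\max\Big\{\Big(\frac{\log\log (ed)}{c\log d}\Big)^{1/2},(\log q)^{-c}\Big\},
\end{equation}
where $c>0$ is absolute. Mangerel and You \cite[Thm.~1.2]{MY} allowed arbitrary $q$ and $d$. Their saving is again at most a power of $\log\log d$, and it depends on $d$ having large prime factors: when $d$ is a power of $2$ their bound is $(\frac12+o(1))x$. At the other extreme, when $q$ is prime and $d$ is at least a power of $q$, level sets were bounded by means of product sets by Konyagin and Shparlinski \cite{KS} and by Bourgain, Konyagin and Shparlinski \cite{BKS1,BKS2}.

A different source of information is the following statement, in which $\frac12\le\theta<1$:
\begin{equation}\tag{$Z_\theta$}
\text{no Dirichlet $L$-function vanishes in the half-plane }\mathrm{Re}(s)>\theta .
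\end{equation}
The case $\theta=\frac12$ is the Generalized Riemann Hypothesis (GRH), under which short character sums are controlled by friable integers \cite{MV,GS,DZZ}. A recent preprint of OpenAI \cite{OAI} proves $(Z_{7/8})$. See \cite{Liu} for a small improvement, and \cite{ERH} for a preprint asserting $(Z_{1/2})$. We have not verified these works. We therefore keep $\theta$ as a parameter and say explicitly where $(Z_\theta)$ is used. Our main theorem does not use it.

\subsection{Motivating Questions}
\begin{ques}\label{q1}
What is the strongest bound for $N_\chi(q^\delta)$ that follows from multiplicativity and \eqref{eq:period}? Does the factorization of $d$ matter?
\end{ques}
\begin{ques}\label{q2}
How large must $x$ be to guarantee that $N_\chi(x)=o_{d\to\infty}(x)$, or that $N_\chi(x)\ll x/d$?
\end{ques}
There is an evident obstruction in both questions. Call $n$ \emph{$y$-friable} if it has no prime factor exceeding $y$, and let $\Psi(x,y)$ count such $n\le x$. If $\chi(p)=1$ for all $p\le y$ then $N_\chi(x)\ge\Psi(x,y)$, which is about $x\rho(\log x/\log y)$, where $\rho$ is the Dickman function. Throughout the paper we put
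\[
w=w(d):=\frac{\log d}{\log\log d},
\]
so that $\rho(w)=d^{-1+o(1)}$. Then \eqref{eq:period} does not prevent $y$ from being about $q^{1/w}$. Our answer to Question \ref{q1} is that, for small $\delta$, nothing worse can happen.

\subsection{Main Results}
\begin{thmMain}\label{thm:main}
For every $\e\in(0,1)$ there is $d_0(\e)$ with the following property. Let $\chi$ be a Dirichlet character of order $d\ge d_0(\e)$ to any modulus $q$. Then for all $\delta>0$ and $x\ge q^{\delta}$,
\[
N_\chi(x)\le x\,\rho\Big(\frac{(1-\e)\log d}{\lceil1/\delta\rceil\log\log d}\Big).
\]
\end{thmMain}
Thus $N_\chi(x)\le xd^{-1/\lceil1/\delta\rceil+o(1)}$ when $\delta$ is fixed. Throughout the range of \eqref{eq:Man} we get $N_\chi(x)\ll x\exp(-c'\sqrt{\log d\log\log d})$ with $c'>0$ absolute. Moreover $N_\chi(x)=o(x)$ as soon as $d\to\infty$ and $\delta w\to\infty$. By orthogonality,
\[
\frac1d\sum_{1\le\ell\le d}\Big|\sum_{n\le x}\chi^\ell(n)\Big|^2\le xN_\chi(x),
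\]
so the same savings hold for the mean square studied in \cite[Thm.~2]{Man} and \cite[Thm.~1.1]{MY}, with no condition on the prime factors of $d$.

We turn to Question \ref{q2}. The next theorem records what a zero-free half-plane gives. Its proof follows the classical conditional arguments of \cite{MV,GS}, and we claim no novelty for the method.
\begin{thmMain}\label{thm:halfplane}
Assume $(Z_\theta)$, and let $\e\in(0,1)$ and $q\ge q_0(\e,\theta)$. If $\chi$ modulo $q$ has order $d$, $\alpha\in\mu_d$ and $1\le x\le q$, then
\[
\Big||\{n\le x:\chi(n)=\alpha\}|-\frac1d|\{n\le x:(n,q)=1\}|\Big|\le x\,\rho\Big((1-\e)(1-\theta)\frac{\log x}{\log\log q}\Big).
\]
\end{thmMain}
In the opposite direction we have the following unconditional examples. For fixed $d$, part (b) is due to Elliott \cite{Ell}.
\begin{thmMain}\label{thm:examples}
Let $d\ge2$ and $y\ge2$. There is a primitive character $\chi$ of order $d$ with $\chi(p)=1$ for all $p\le y$, whose conductor $q$ satisfies either prescribed one of the following:
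\begin{enumerate}[(a)]
\item $\log q\ll y\log d$;
\item $q$ is prime and $\log q\ll d(y+\log d)$.
\end{enumerate}
\end{thmMain}
Let $\Delta(x;d,Q)$ be the maximum of $N_\chi(x)/x$ over primitive characters of order $d$ and conductor at most $Q$.
\begin{corMain}\label{cor:range}
Assume $(Z_\theta)$ for some $\theta<1$.
\begin{enumerate}[(a)]
\item Fix $\gamma\in(0,1)$, and let $d\to\infty$ with $\log d\le(\log Q)^{1-\gamma}$. Then $\Delta(x;d,Q)\to0$ if and only if $\log x/\log\log Q\to\infty$. If $d\le(\log Q)^{1-\gamma}$, this remains true when only prime conductors are allowed.
\item Let $d$ be large and $Q\ge d^{C}$, where $C$ is a large absolute constant. Let $X$ be the infimum of those $x_0\ge1$ for which $\Delta(x;d,Q)\le100/d$ whenever $x\ge x_0$. Then
\[
\log X\asymp_\theta\frac{\log d}{\log\log d}\,\log\log Q .
\]
\end{enumerate}
\end{corMain}

\subsection{More precise results}
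\begin{defn}
For $x_0\ge1$ and $d\ge2$, let $\mc W(x_0;d)$ be the set of completely multiplicative $f:\mb N\to\mb C$, with $f(1)=1$, such that $N_f(t)\le100t/d$ for all $t\ge x_0$.
\end{defn}
This contains the class $\mc M(x_0;d)$ of weakly equidistributed functions introduced in \cite{Man}.
\begin{thm}\label{thm:general}
Let $\e\in(0,1)$, $d\ge d_0(\e)$ and $f\in\mc W(x_0;d)$. For every integer $k\ge1$ and every $x\ge x_0^{1/k}$,
\[
N_f(x)\le x\,\rho\big((1-\e)w/k\big).
\]
\end{thm}
\begin{thm}\label{thm:sharp}
Let $0<\delta<1$. In each part below, if $x_0$ is large enough in terms of $d$ and $\delta$ then there is a function $f:\mb N\to\mu_d$ in $\mc W(x_0;d)$ with the stated property at $x=x_0^\delta$.
\begin{enumerate}[(a)]
\item For any $d\ge2$: $N_f(x)\ge(\rho(\delta w^*)-o_{x_0\to\infty}(1))x$, where $\rho(w^*)=1/d$.
\item For $d$ large enough in terms of $\delta$: $N_f(x)\ge\frac14xd^{-1/\lceil1/\delta\rceil}$.
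\end{enumerate}
\end{thm}
Since $w^*\sim w$, part (a) shows that $1-\e$ cannot be replaced by $1+\e$ in Theorem \ref{thm:general}, for any $2\le k\le w$. Part (b) shows that the rounding is genuine. Indeed, for each fixed $\delta\in(0,1)$ the two theorems give
\[
\sup_{x_0}\ \sup_{f\in\mc W(x_0;d)}\frac{N_f(x_0^\delta)}{x_0^\delta}=d^{-1/\lceil1/\delta\rceil+o(1)}\qquad(d\to\infty).
\]

\subsection{Remarks on the results}
\begin{rem}
Let $d=q^{\eta}$ and $x=(\log q)^A$, with $\eta\in(0,1)$ and $A$ fixed. Up to $o(1)$, the bounds for $N_\chi(x)/x$ given by Theorem \ref{thm:main}, by Theorem \ref{thm:halfplane} and (for prime $q$) by \cite[Thm.~1]{BKS2} are, respectively,
\[
\rho(\eta A),\qquad\rho((1-\theta)A),\qquad\rho\Big(\frac{A}{1+(1-\eta)A}\Big).
\]
When $\eta A>1$, the first is smaller than the third, which does not tend to $0$ as $A\to\infty$. If also $\eta>\frac12$, the first is smaller than the second even under GRH. Almost all characters to a large prime modulus have order exceeding $q^{0.99}$. On the other hand, for $d=q^{o(1)}$ and $x=q^\delta$ the half-plane gives more than Theorem \ref{thm:main}, and \cite{BKS2} gives more when the kernel of $\chi$ is very small. The functions in Theorem \ref{thm:general} need not have $L$-functions, so $(Z_\theta)$ says nothing about them.
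\end{rem}
\begin{rem}
Any improvement of the range in \eqref{eq:period} can be inserted in Theorem \ref{thm:general}. For example, if $q$ is prime and $d\le q^{c(\e)}$, Burgess' theorem allows $x_0=q^{1/4+\e}$.
\end{rem}
\begin{rem}
The optimality in Theorem \ref{thm:sharp} concerns the class $\mc W(x_0;d)$, not Dirichlet characters. For characters we determine neither the constant in Corollary \ref{cor:range}(b) nor the exact range of sparsity when $\log d=(\log q)^{1-o(1)}$.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:back} collects facts on friable integers, deduces Theorem \ref{thm:main} and Corollary \ref{cor:range} from the other results, and outlines the main argument. Theorem \ref{thm:general} is proved in Section \ref{sec:general}, and Theorem \ref{thm:halfplane} in Section \ref{sec:half}. The examples are constructed in Section \ref{sec:examples}.

\section{Background and Proof Strategy}\label{sec:back}

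\subsection{A Friable Primer}
We write $\omega(n)$ and $\Omega(n)$ for the number of prime factors of $n$ without and with multiplicity, and $\tau(n)$ for the number of divisors. Prime factors are counted with multiplicity unless we say otherwise. An integer is \emph{$z$-rough} if all its prime factors exceed $z$. Every $n$ is uniquely the product of a $z$-friable part and a $z$-rough part.

The function $\rho$ is continuous, equals $1$ on $[0,1]$, decreases strictly on $[1,\infty)$, and satisfies
\begin{equation}\label{eq:rho}
\rho(u)=u^{-u(1+o(1))}\qquad(u\to\infty).
\end{equation}
For $x\ge y\ge2$ and $u=\log x/\log y$ we have (see \cite[Ch.~III.5]{Ten} and \cite[Thm.~1.1, Cor.~1.3]{HT})
\begin{align}
\Psi(x,y)&=x\rho(u)+O(x/\log y),\label{eq:F1}\\
\Psi(x,y)&=x\rho(u)\big(1+O(\log(u+1)/\log y)\big)&&\text{if }y\ge\exp((\log\log x)^2),\label{eq:F2}\\
\Psi(x,y)&=xu^{-u(1+o(1))}&&\text{if }y\ge(\log x)^{3/2},\ u\to\infty.\label{eq:F3}
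\end{align}
We freely use the estimates of Chebyshev and Mertens, and the sieve bound $O(t/\log z)$ for the number of $z$-rough $n\le t$ when $t\ge z\ge2$. The following is a standard application of Rankin's trick.
\begin{lem}\label{lem:part}
Let $z\ge e$, $v>0$ and $t\ge1$. The number of $n\le t$ whose $z$-friable part exceeds $z^v$ is $O(te^{-v/2})$.
\end{lem}
\begin{proof}
Let $\sigma=1/(2\log z)\le\frac12$, and let $a(n)$ be the $z$-friable part of $n$. Then $a^\sigma$ is the Dirichlet convolution of $1$ with a non-negative multiplicative function, and so
\[
\sum_{n\le t}a(n)^\sigma\le t\prod_{p\le z}\Big(1+\frac{p^\sigma-1}{p-p^\sigma}\Big)\le t\exp\Big(O\Big(\sigma\sum_{p\le z}\frac{\log p}{p}\Big)\Big)\ll t .
\]
Each integer in question contributes at least $e^{v/2}$ to this sum.
\end{proof}

\subsection{Deductions of Theorem \ref{thm:main} and Corollary \ref{cor:range}}
\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:general}]
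By \eqref{eq:period}, $\chi\in\mc W(q;d)$. Take $k=\lceil1/\delta\rceil$.
\end{proof}
\begin{proof}[Proof of Corollary \ref{cor:range} assuming Theorems \ref{thm:halfplane} and \ref{thm:examples}]
Every conductor $q$ in question exceeds $d$, so is large. Using \eqref{eq:period} when $x\ge q$, and Theorem \ref{thm:halfplane} with $\e=\frac12$ otherwise, we get
\[
\Delta(x;d,Q)\le\frac2d+\rho\Big(\frac{(1-\theta)\log x}{2\log\log Q}\Big).
\]
This gives sufficiency in (a). As $\rho(2w)\le1/d$, it also gives the upper bound in (b).

For necessity in (a), apply Theorem \ref{thm:examples} with $y=(\log Q)^{\gamma/2}$. The conductor is at most $Q$ in either setting. If $x\le(\log Q)^A$ then $N_\chi(x)\ge\Psi(x,y)\gg_{A,\gamma}x$ by \eqref{eq:F1}.

It remains to prove the lower bound in (b). The family of characters is non-empty by Linnik's theorem, and $N_\chi(x)\ge1$, so $X\ge d/100$. This suffices if $\log d\ge(\log Q)^{1/4}$. Otherwise apply Theorem \ref{thm:examples}(a) with $y=(\log Q)^{1/2}$, and take $x=y^{w/2}$. Then $\log x\le y^{1/2}\log y$, so \eqref{eq:F3} gives $N_\chi(x)\ge xd^{-1/2+o(1)}>100x/d$. Hence $\log X\ge\frac14w\log\log Q$.
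\end{proof}

\subsection{Strategy of Proof of Theorem \ref{thm:general}}
We start from the product set argument of \cite{KS,BKS1}. Suppose that $f\in\mc W(x_0;d)$ is constant and non-zero on $\mc A\subseteq[1,x]$, where $x^k\ge x_0$. Suppose also that no integer has more than $R^k$ representations as an ordered product of $k$ elements of $\mc A$. Then $|\mc A|^k\le R^kN_f(x^k)$, so
\begin{equation}\label{eq:direct}
|\mc A|\le100\,R\,x\,d^{-1/k}.
\end{equation}
For a dense set $\mc A$, however, $R$ is a power of $\log x$, because of the small prime factors of its elements. Thus \eqref{eq:direct} is useless when $d$ grows slowly.

To avoid this loss we multiply together the rough parts of $k$ integers, but the friable part of only one. The products then have few representations. This shows that a certain measure $B$, which records the pair $(f(n),\lfloor\log n\rfloor)$, has a flat $k$-fold convolution. The trivial inequality $\|B\|_\infty^k\le\|B^{*k}\|_\infty$ would still lose a power of $\log x$. But a typical integer has many further prime factors, and these convolve $B$ with several copies of a measure $\mu$ spread over many scales. Lemma \ref{lem:flat} shows that this smoothing removes the loss, whatever the values of $f$ on these primes.

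Discarding the friable parts makes the products shorter, which matters when $k$ is bounded and $x$ is close to $x_0^{1/k}$. Lemma \ref{lem:extend} lets us restore the length by adding one more prime.

The idea of extracting primes to create a multiple convolution is familiar from the proof of Hal\'asz's theorem in \cite{GHS}. The iteration in Lemma \ref{lem:flat} is in the spirit of the flattening arguments of \cite{BG}, and the conditioned random walk in Lemma \ref{lem:extend} is in the spirit of \cite{Sag}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Two inequalities for convolutions}
Let $\Gamma$ be a discrete abelian group, written additively. A \emph{measure} is a finitely supported function $\Gamma\to[0,\infty)$. Norms and convolutions on $\Gamma$ are taken with respect to counting measure. Norms of Fourier transforms are taken with respect to Haar probability measure on the dual group.

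\begin{lem}\label{lem:flat}
Let $k\ge2$ and $j\ge0$ be integers, $r=4^j$, $T\ge1$ and $h>0$. If $B,\mu$ are measures with $\|\mu\|_1\le1$ and $\|\mu\|_\infty\le h$, then
\[
\|B*\mu^{*r}\|_\infty\le2rTh^{1-1/k}\|B^{*k}\|_\infty^{1/k}+hT^{-j}\|B\|_1 .
\]
\end{lem}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Assume $j\ge1$ and $B\ne0$, and put
\[
\beta=Th^{1-1/k}\|B^{*k}\|_\infty^{1/k},\qquad\gamma=(hT^{-k})^{1/(2k)} .
\]
The measures $\mu_1\le\mu$ satisfying $\|\widehat{\mu_1}\|_{2k}\le\gamma\|\mu_1\|_1$ form a compact set containing $0$. Choose one with $\|\mu_1\|_1$ maximal, and let $\mu_0=\mu-\mu_1$.

We claim that $\|B*\mu_0\|_\infty\le\beta$. Suppose instead that $(B*\mu_0)(c)>\beta$ for some $c$, and define $\nu(g)=\mu_0(g)B(c-g)$. Then $\|\nu\|_1>\beta$, and
\[
\nu^{*k}(g)\le h^kB^{*k}(kc-g)\le\gamma^{2k}\beta^k\qquad(g\in\Gamma).
\]
Hence
\[
\|\widehat\nu\|_{2k}^{2k}=\|\nu^{*k}\|_2^2\le\|\nu\|_1^k\gamma^{2k}\beta^k\le(\gamma\|\nu\|_1)^{2k}.
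\]
By the triangle inequality, $\mu_1+\nu/\|B\|_\infty$ lies in our compact set. This contradicts maximality and proves the claim.

Next, $\|\widehat{\mu_1}\|_2^2=\|\mu_1\|_2^2\le h$ and $\|\widehat{\mu_1}\|_{2k}^{2k}\le hT^{-k}$. H\"older's inequality gives
\[
\|\mu_1^{*4}\|_\infty\le\|\widehat{\mu_1}\|_4^4\le h^{\frac{k-2}{k-1}}(hT^{-k})^{\frac1{k-1}}\le h/T .
\]
By the induction hypothesis for $\mu_1^{*4}$, with $h/T$ in place of $h$,
\[
\|B*\mu_1^{*r}\|_\infty\le r\beta/2+hT^{-j}\|B\|_1 .
\]
Finally, $\mu^{*r}-\mu_1^{*r}=\mu_0*\sum_{i=0}^{r-1}\mu^{*i}*\mu_1^{*(r-1-i)}$. By the claim, the convolution of this with $B$ is at most $r\beta$ everywhere.
\end{proof}

\begin{lem}\label{lem:extend}
Let $\Phi,\nu$ be measures, $c\in\Gamma$ and $j\ge2$. Put
\[
A=(\Phi*\nu^{*j})(c),\qquad S=\sum_g\nu(g)\,(\Phi*\nu^{*(j+1)})(c+g).
\]
Then $A^{j+1}\le\|\Phi\|_2^2\|\nu\|_2^2\,S^{j-1}$.
\end{lem}
\begin{proof}
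Assume $A>0$. For $1\le i\le j$ define $F_i=\nu^{*i}$, $G_i(g)=(\Phi*\nu^{*(j-i)})(c-g)$ and $\varphi_i=\sqrt{F_iG_i}$, so that $\|\varphi_i\|_2^2=A$. Let $K(g)=\sum_{g'}\nu(g')\nu(g+g')$, an even non-negative function. Then $S=\sum_{g,g'}K(g'-g)F_i(g)G_i(g')$. We symmetrize in $g,g'$ and apply the AM--GM inequality, and then Cauchy--Schwarz. For $i<j$ this gives
\begin{equation}\label{eq:S}
S\ge\sum_{g,g'}K(g'-g)\varphi_i(g)\varphi_i(g')=\|\varphi_i*\nu\|_2^2\ge A^{-1}\langle\varphi_i*\nu,\varphi_{i+1}\rangle^2 .
\end{equation}
Choose $(g_1,\dots,g_j)$ at random with probability $A^{-1}\nu(g_1)\cdots\nu(g_j)\Phi(c-g_1-\dots-g_j)$, and let $X_i=g_1+\dots+g_i$. Then $X_i$ has law $F_iG_i/A$, and $(X_i,X_{i+1})=(g,g')$ with probability $F_i(g)\nu(g'-g)G_{i+1}(g')/A$. The variable $Y_i=\sqrt{G_i(X_i)/F_i(X_i)}$ is almost surely positive and finite. By \eqref{eq:S},
\[
\mb E\,\frac{Y_i}{Y_{i+1}}=A^{-1}\langle\varphi_i*\nu,\varphi_{i+1}\rangle\le(S/A)^{1/2}.
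\]
Also $\mb E\,Y_1^{-2}\le\|\nu\|_2^2/A$ and $\mb E\,Y_j^2\le\|\Phi\|_2^2/A$. Now
\[
0=\log Y_1^{-2}+\log Y_j^2+2\sum_{i=1}^{j-1}\log(Y_i/Y_{i+1}).
\]
Taking expectations and applying Jensen's inequality to each term, we obtain $1\le A^{-2}\|\nu\|_2^2\|\Phi\|_2^2(S/A)^{j-1}$.
\end{proof}

\subsection{Integers with a large rough part}
For the rest of this section let $f\in\mc W(x_0;d)$ with $d$ large. Since $N_f(x_0)\ge1$, we have $x_0\ge d/100$. We take $\Gamma=\mb C^\times\times\mb Z$ with the discrete topology. To a finite set $\mc A\subset\mb N$ we attach the measure
\[
\lambda_{\mc A}(\alpha,\ell)=\sum_{\substack{n\in\mc A,\ f(n)=\alpha\\ \lfloor\log n\rfloor=\ell}}\frac1n .
\]
A tuple contributing to $(\lambda_{\mc A_1}*\dots*\lambda_{\mc A_r})(\alpha,\ell)$ has product $n\in[e^\ell,e^{\ell+r})$ with $f(n)=\alpha$, and its contribution is $1/n$. So for $\alpha\ne0$, the number of tuples in $\mc A_1\times\dots\times\mc A_r$ whose product $n$ satisfies $n\le t$ and $f(n)=\alpha$ is at most
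\begin{equation}\label{eq:count}
\sum_{\ell\le\log t}e^{\ell+r}(\lambda_{\mc A_1}*\dots*\lambda_{\mc A_r})(\alpha,\ell)\ll_rt\,\|\lambda_{\mc A_1}*\dots*\lambda_{\mc A_r}\|_\infty .
\end{equation}
The next proposition is a version of \eqref{eq:direct} in which the friable part costs almost nothing.

\begin{prop}\label{prop:key}
Let $\eta\in(0,1)$, $z\ge2$, $R\ge1$, and let $k\ge2$ be an integer. Let $\mc B$ be a finite set of $z$-rough integers $b\ge x_0^{1/k}$, such that no integer has more than $R^k$ representations as $b_1\cdots b_k$ with $b_i\in\mc B$. Put $H=\sum_{b\in\mc B}1/b$. Then for $t\ge1$ and $\alpha\ne0$,
\[
|\{n\le t: f(n)=\alpha,\text{ the $z$-rough part of $n$ lies in }\mc B\}|\ll_\eta t\,(R+H)\,d^{-(1-\eta)/k}.
\]
The implied constant does not depend on $k$.
\end{prop}
\begin{proof}
Put $D=d^{1/k}$, $j=\lceil2/\eta\rceil$ and $r=4^j$. Let $\mc F$ be any finite set of $z$-friable integers. A product $b_1\cdots b_km$ with $b_i\in\mc B$ and $m\in\mc F$ is at least $x_0$. It determines $m$, so it arises at most $R^k$ times. If $e^{\ell+1}\ge x_0$, the sum of $1/n$ over a non-zero level set of $f$ in $[e^\ell,e^{\ell+1})$ is at most $100e/d$. Therefore
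\begin{equation}\label{eq:kfold}
\|\lambda_{\mc B}^{*k}*\lambda_{\mc F}\|_\infty^{1/k}\le\big(100e(k+1)R^k/d\big)^{1/k}\ll R/D .
\end{equation}

Let $z_i=z^{2^{-i}}$, and let $I$ be the least $i\ge0$ with $2^i\ge D$ or $z_i<4$. Then $z_I\ge2$ and $I\ll\log(2D)$. Also
\[
E:=1+\sum_{z_I<p\le z}1/p\ll\log(2D).
\]
Write each $n$ to be counted as $ab$, with $a$ being $z$-friable and $b\in\mc B$.

Suppose first that $a$ has fewer than $r$ prime factors exceeding $z_I$. The sum of $1/a$ over such $a$ is $\ll_\eta E^r\log z_I$. Applying \eqref{eq:count} to $b$ for each $a$, we see that these $n$ number
\[
\ll_\eta tE^r\|\lambda_{\mc B}\|_\infty\log z_I .
\]
If $2^I\ge D$ then, as every $b\in\mc B$ exceeds $z$, the sieve gives $\|\lambda_{\mc B}\|_\infty\ll1/\log z\le1/(D\log z_I)$. If $z_I<4$ then \eqref{eq:kfold} with $\mc F=\{1\}$ gives $\|\lambda_{\mc B}\|_\infty\le\|\lambda_{\mc B}^{*k}\|_\infty^{1/k}\ll R/D$. In either case the count is $\ll_\eta tE^rR/D$.

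For any other $n$, let $i\in[1,I]$ be minimal such that $a$ has at least $r$ prime factors exceeding $z_i$. Let $\mc P$ be the set of primes in $(z_i,z]$, and $\mc F$ the set of $z_{i-1}$-friable integers up to $t$. Removing the $r$ largest prime factors of $a$, we can write $n=bmp_1\cdots p_r$ with $m\in\mc F$ and $p_1,\dots,p_r\in\mc P$. Put $B=\lambda_{\mc B}*\lambda_{\mc F}$ and $\mu=\lambda_{\mc P}/E$. Then $\|\mu\|_1\le1$, and $\|\mu\|_\infty\le h$ for some $h\asymp1/\log z_i$. Since $\|\lambda_{\mc F}\|_1\ll\log z_i\ll1/h$, we have $\|B\|_1\ll H/h$ and, by \eqref{eq:kfold},
\[
\|B^{*k}\|_\infty^{1/k}\le\|\lambda_{\mc F}\|_1^{1-1/k}\|\lambda_{\mc B}^{*k}*\lambda_{\mc F}\|_\infty^{1/k}\ll h^{-(1-1/k)}R/D .
\]
In Lemma \ref{lem:flat} the powers of $h$ now cancel. Taking $T=D^{1/j}$, we get $\|B*\mu^{*r}\|_\infty\ll_\eta(R+H)D^{-1+1/j}$. By \eqref{eq:count}, each $i$ contributes $\ll_\eta tE^r(R+H)D^{-1+1/j}$ integers. As $(I+1)E^r\ll_\eta D^{1/j}$ and $2/j\le\eta$, the result follows.
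\end{proof}

\subsection{The case of bounded $k$}
\begin{prop}\label{prop:fixed}
Fix $k\ge1$. As $d\to\infty$ we have $N_f(x)\le xd^{-1/k+o(1)}$, uniformly in $x_0$, $f\in\mc W(x_0;d)$ and $x\ge x_0^{1/k}$.
\end{prop}
\begin{proof}
For $k=1$ this is the definition, so let $k\ge2$. Fix $j\ge2$. Implied constants and $o(1)$ terms may depend on $k$ and $j$. Put $D=d^{1/k}$, $V=(\log D)^2$ and $y_i=x^{2^{-i}}$. Let $I$ be the least $i\ge0$ with $2^i\ge D$ or $y_i<e^{8V}$, so that $I\ll\log D$. For $0\le i\le I$ set $z_i=y_i^{1/(8V)}$ if $y_i\ge e^{8V}$, and $z_i=1$ otherwise. Let $n_{(i)}$ be the largest divisor of $n$ composed of primes in $(z_i,y_i]$.

These primes have reciprocal sum at most $\log V+O(1)$. So for each fixed $\kappa\ge1$,
\[
\sum_{n\le x}\tau(n_{(i)})^\kappa\le x\prod_{z_i<p\le y_i}\sum_{m\ge0}\frac{(m+1)^\kappa}{p^m}\ll_\kappa xV^{2^\kappa}.
\]
Take $W=D^{2/\kappa}$ and let $\kappa\to\infty$ slowly enough with $D$. Then $W=D^{o(1)}$, and all but $O(x/D)$ integers $n\le x$ satisfy
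\begin{equation}\label{eq:good}
n>x/D\qquad\text{and}\qquad\tau(n_{(i)})\le W\quad(0\le i\le I).
\end{equation}
It remains to count those $n\le x$ that satisfy \eqref{eq:good} and $f(n)=\alpha$, for a given $\alpha\ne0$.

\emph{Integers with fewer than $j$ prime factors exceeding $y_I$.} If $z_I=1$ then these have $\tau(n)\le2^jW$. A product of $k$ of them has at most $(2^jW)^k$ divisors, so \eqref{eq:direct} bounds their number by $xD^{-1+o(1)}$.

Otherwise $e^{8V}\le y_I\le x^{1/D}$. By Lemma \ref{lem:part}, apart from $O(x/D)$ exceptions, the $y_I$-friable part of $n$ is at most $x^{1/4}$. Since $n>x/D>x^{1/2}$, we then have $n=mp$ with $p>x^{1/(4j)}$. For each $m$ there are $\ll x/(m\log x)$ choices of $p$, and $\sum1/m\ll(\log D)^j\log y_I$. The count is again at most $xD^{-1+o(1)}$.

\emph{The remaining integers.} Let $i\in[1,I]$ be minimal such that $n$ has at least $j$ prime factors exceeding $y_i$. Write $y=y_{i-1}\ge e^{8V}$ and $z=z_{i-1}=y^{1/(8V)}\ge e$. Let $\mc P$ be the set of primes in $(y^{1/2},x]$, and $\mc F$ the set of $y$-friable $m\le x$ with $\tau(m_{(i-1)})\le W$. Then $n=mp_1\cdots p_j$ with $m\in\mc F$ and $p_1,\dots,p_j\in\mc P$. The measures $\Phi=\lambda_{\mc F}$ and $\nu=\lambda_{\mc P}$ satisfy
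\[
\|\Phi\|_\infty\ll1,\qquad\|\Phi\|_1\ll\log y,\qquad\|\nu\|_\infty\ll1/\log y,\qquad\|\nu\|_1\ll\log D,
\]
and so $\|\Phi\|_2^2\|\nu\|_2^2\ll\log D$. As in \eqref{eq:count}, the number of $n$ belonging to this $i$ is
\begin{equation}\label{eq:classi}
\ll x\max_{\ell\ge\log(x/D)-j-1}(\Phi*\nu^{*j})(\alpha,\ell).
\end{equation}

Take such an $\ell$, and let $(\alpha',\ell')$ be the sum in $\Gamma$ of $(\alpha,\ell)$ and a point in the support of $\nu$. We claim that
\begin{equation}\label{eq:claim}
(\Phi*\nu^{*(j+1)})(\alpha',\ell')\le D^{-1+o(1)}.
\end{equation}
We have $e^{\ell'}\gg xy^{1/2}/D$, so $e^{\ell'}\ge xy^{1/8}$. The tuples contributing to \eqref{eq:claim} have products $n'=mp_1\cdots p_{j+1}\in[e^{\ell'},t)$, where $t=e^{\ell'+j+2}$, and $f(n')=\alpha'$. The $z$-rough part of $n'$ is $b=m_{(i-1)}p_1\cdots p_{j+1}$, and $\tau(b)\le2^{j+1}W$. In particular each $n'$ arises from at most $D^{o(1)}$ tuples.

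By Lemma \ref{lem:part}, only $O(te^{-V/2})$ of the $n'$ have $z$-friable part exceeding $z^V=y^{1/8}$. All the others have $b\ge x\ge x_0^{1/k}$. Apply Proposition \ref{prop:key} to the set of these $b$, with $R=(2^{j+1}W)^k$, $H\ll V(\log D)^{j+1}$ and $\eta$ arbitrarily small. We find that there are at most $tD^{-1+o(1)}$ integers $n'$ in all. Each tuple has weight $O(1/t)$, so \eqref{eq:claim} follows.

Lemma \ref{lem:extend} now shows that the maximum in \eqref{eq:classi} is at most $D^{-(j-1)/(j+1)+o(1)}$. Summing over $i$ gives $N_f(x)\le xD^{-(j-1)/(j+1)+o(1)}$. As $j$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:general}]
We may assume $\e<\frac12$. If $k\le12/\e$ then $\rho((1-\e)w/k)=d^{-(1-\e+o(1))/k}$ by \eqref{eq:rho}, and Proposition \ref{prop:fixed} suffices. So let $k>12/\e$. Put $\mc L=\log d$ and $u=w/k$, so that
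\[
d^{1/k}=\mc L^u,\qquad k\le\mc L/u,\qquad x\ge(d/100)^{1/k}\ge\mc L^u/10 .
\]
We may assume $(1-\e)u>1$, as the assertion is otherwise trivial. Fix $\alpha\ne0$, and let $U=U(\e)$ be a large constant, to be chosen in Case 2.

\emph{Case 1: $u\le U$.} Let $v=(1-\e/2)u$ and $z=x^{1/v}\ge\mc L/10$. By \eqref{eq:F1}, there are $x(\rho(v)+O(1/\log\mc L))$ integers $n\le x$ that are $z$-friable.

Any other $n\le x$ can be written as $apm$, where $a$ is $z$-friable, $p\in(z,x]$ is prime, and $m\le x$ is $z$-rough. Let $k'=\lceil kv\rceil$. Then $z^{k'}\ge x_0$, and $k'\le(1-\e/3)w$ for large $d$. For each $m$ with $f(m)\ne0$, apply Proposition \ref{prop:key} with $k'$ in place of $k$, $t=x/m$, $\eta=\e/6$, and $\mc B$ the set of primes in $(z,x]$. Here we may take $R=k'\le\mc L$, and $H\ll_\e1$. Moreover $d^{-(1-\eta)/k'}\le\mc L^{-1-\e/6}$ and $\sum1/m\ll_\e1$. Hence
\[
N_f(x)\le x\big(\rho(v)+O(1/\log\mc L)+O_\e(\mc L^{-\e/6})\big).
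\]
By compactness, $\rho((1-\e)u)-\rho(v)\gg_\e1$ for $(1-\e)^{-1}\le u\le U$. The theorem follows in this case once $d$ is large.

\emph{Case 2: $u>U$.} Here $o(1)$ denotes a quantity tending to $0$ as $u\to\infty$, at a rate depending only on $\e$. Put $s=\lfloor(1-\e/2)u\rfloor$ and $V=u(\log u)^2$. Let $z=x^{1/V}$ if $x\ge e^V$, and $z=1$ otherwise. Let $b$ be the $z$-rough part of $n\le x$. In either case $\Omega(b)\le2V$ and $\sum_{z<p\le x}1/p\le\log V+O(1)$. So the number of $n\le x$ with $\omega(b)>s$ is at most
\begin{equation}\label{eq:many}
x\frac{(\log V+O(1))^{s+1}}{(s+1)!}=xu^{-(1-\e/2+o(1))u}.
\end{equation}
Let $\mc A$ be the set of $n\le x$ with $f(n)=\alpha$ and $\omega(b)\le s$.

Put $k'=\lceil k/(1-\e/4)\rceil$. As $k>12/\e$, we have $k\le k'\le k/(1-\e/3)$. Consider an integer with at most $k's$ distinct prime factors. Choosing first the primes and then their exponents, we see that the number of its divisors $b$ with $\omega(b)\le s$ and $\Omega(b)\le2V$ is at most
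\[
\sum_{i\le s}\binom{k's}{i}\binom{\lfloor2V\rfloor}{i}\le(ek')^s\Big(\frac{2eV}{s}\Big)^s=:R .
\]
Note that $V\le R\le(C\mc L(\log u)^2/u)^s$ with $C$ absolute.

If $z=1$ then \eqref{eq:direct} gives $|\mc A|\ll xR\mc L^{-u}$. Otherwise $z\ge e$. We discard the $n\le x^{1-\e/8}$, and the $n$ whose $z$-friable part exceeds $x^{\e/8}$. By Lemma \ref{lem:part} these number $O(xe^{-\e V/16})$. For the other $n\in\mc A$ we have $b\ge x^{1-\e/4}\ge x_0^{1/k'}$. Apply Proposition \ref{prop:key} to the set of these $b$, with $k'$ in place of $k$, $\eta=\e/6$ and $H\ll V$. As $d^{-(1-\eta)/k'}\le\mc L^{-(1-\e/2)u}\le\mc L^{-s}$, we obtain for both choices of $z$ that
\[
|\mc A|\ll_\e xe^{-\e V/16}+xR\mc L^{-s}\le xu^{-(1-\e/2+o(1))u}.
\]
Together with \eqref{eq:many}, this gives $N_f(x)\le xu^{-(1-\e/2+o(1))u}$. By \eqref{eq:rho}, this is at most $x\rho((1-\e)u)$ if $U$ is large enough.
\end{proof}

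\section{Proof of Theorem \ref{thm:halfplane}}\label{sec:half}
Implied constants in this section may depend on $\e$ and $\theta$. Put $u=(1-\theta)\log x/\log\log q$. By orthogonality, it suffices to prove that $|\sum_{n\le x}\psi(n)|\le x\rho((1-\e)u)$ for every non-principal $\psi$ modulo $q$. We may assume $(1-\e)u>1$.

Let $\kappa=(1-\e/4)(1-\theta)$, and fix $\sigma_1\in(\theta,1-\kappa)$. We have $L(s,\psi)\ll q|s|$ for $\mathrm{Re}(s)\ge\frac12$. By $(Z_\theta)$ and the Borel--Carath\'eodory theorem, $\log L(s,\psi)\ll\log(q(2+|\mathrm{Im}(s)|))$ for $\mathrm{Re}(s)\ge\sigma_1$. Apply Perron's formula to $\log L(s+it,\psi)$, truncated at height $P$, and move the contour to $\mathrm{Re}(s)=\sigma_1$. Higher prime powers contribute $O(\sqrt P)$, and so
\begin{equation}\label{eq:primes}
\sum_{p\le P}\psi(p)p^{-it}\ll P^{1-\kappa}\log q\qquad(P\ge2,\ |t|\le q).
\end{equation}
Put $v=(1-\e/2)u$ and $y=x^{1/v}=(\log q)^{1/((1-\e/2)(1-\theta))}$. Then $y^{-\kappa}\log q\le(\log q)^{-\e/4}$.

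\emph{Case 1: $u\le\sqrt{\log\log q}$.} Write each $n$ that is not $y$-friable as $mp$, with $p$ its largest prime factor. For given $m$, the prime $p$ runs over an interval. By \eqref{eq:primes} and \eqref{eq:F2},
\[
\Big|\sum_{n\le x}\psi(n)\Big|\le\Psi(x,y)+O\Big(\log q\sum_{m\le x/y}(x/m)^{1-\kappa}\Big)=(1+o(1))x\rho(v)
\]
as $q\to\infty$, since the $O$-term is $\ll x(\log q)^{-\e/4}=o(x\rho(v))$. For $(1-\e)u\ge1$, the ratio $\rho(v)/\rho((1-\e)u)$ is continuous in $u$, is less than $1$, and tends to $0$ as $u\to\infty$. It is therefore bounded away from $1$, and the claim follows.

\emph{Case 2: $u>\sqrt{\log\log q}$.} Define $\xi$ by $y^\xi=u$. As $x\le q$ we have $u\le\log q$, and so $\xi\le(1-\e/2)(1-\theta)<\kappa$. Let $1-\xi\le\mathrm{Re}(s)\le2$ and $|\mathrm{Im}(s)|\le q$. By \eqref{eq:primes} and partial summation, $\sum_{p>y}\psi(p)p^{-s}$ converges and is $\ll y^{\xi-\kappa}\log q\le u$. By convexity, $p^\xi\le1+u\log p/\log y$ for $p\le y$. Hence
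\[
\log|L(s,\psi)|\le\sum_{p\le y}p^{\xi-1}+O(u)\le\log\log y+O(u).
\]
Perron's formula, truncated at height $x$ and moved to $\mathrm{Re}(s)=1-\xi$, gives
\[
\sum_{n\le x}\psi(n)\ll x^{1-\xi}e^{O(u)}(\log x)^2\le xu^{-v}e^{O(u)},
\]
because $\log x\ll u^3$. By \eqref{eq:rho}, the sum is at most $x\rho((1-\e)u)$ in absolute value when $q$ is large. \qed

\section{Examples with Large Level Sets}\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a Dirichlet character $\psi$ of order $d$, and let $y$ exceed its modulus. Let $\mc P$ consist of the primes up to $y$ together with the primes in one further interval $J$, possibly empty. Define a completely multiplicative $f$ by $f(p)=1$ for $p\in\mc P$ and $f(p)=\psi(p)$ otherwise. Let $\Psi(t;\mc P)$ count the $n\le t$ composed of primes in $\mc P$.

Write any other $n\le t$ as $mp$, where $p$ is its largest prime factor outside $\mc P$. For given $m$, the prime $p$ runs over at most two intervals in $(y,t/m]$. By the prime number theorem for arithmetic progressions, each value in $\mu_d$ is taken by $\psi$ on a proportion $1/d$ of these primes, with an error $O_d((t/m)/\log^2(t/m))$. Summing over $m\le t/y$, we get
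\[
N_f(t)\le\Psi(t;\mc P)+t/d+O_d(t/\log y).
\]
So $f\in\mc W(x_0;d)$ provided $y$ is large in terms of $d$ and $\Psi(t;\mc P)\le3t/d$ for all $t\ge x_0$.

(a) Take $y=x_0^{1/w^*}$ and $J=\emptyset$. Both this condition and the lower bound for $N_f(x)$ follow from \eqref{eq:F1}.

(b) Let $k=\lceil1/\delta\rceil$, and write $1/\delta=k-1+2\gamma$ with $\gamma>0$. Take $\eta=\frac12d^{-1/k}$, $y=x^\eta$ and $J=(x^{1-\eta},x]$. For large $x$ we have $\eta\le\sum_{p\in J}1/p\le2\eta$. If $t\ge x_0$, every integer counted by $\Psi(t;\mc P)$ is of one of three kinds:
\begin{itemize}
\item it is at most $tx^{-\gamma}$;
\item it has at least $k$ prime factors in $J$, which happens for at most $t(2\eta)^k=t/d$ integers;
\item its $y$-friable part exceeds $x^\gamma$, which by Lemma \ref{lem:part} happens for $O(t\exp(-\gamma d^{1/k}))$ integers.
\end{itemize}
Thus $\Psi(t;\mc P)\le3t/d$. Finally, $f(mp)=1$ whenever $p\in J$ and $m\le x/p$, and these products are distinct. Hence $N_f(x)\ge\sum_{p\in J}\lfloor x/p\rfloor\ge\eta x/2$.
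\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
(a) Let $r=\pi(y)$, and choose a prime $\ell\in(d+3y,2d+6y]$. By Linnik's theorem, for $1\le i\le r+1$ there is a prime $q_i$ with
\[
q_i\equiv1\pmod d,\qquad q_i\equiv\lfloor y\rfloor+i\pmod\ell,\qquad\log q_i\ll\log(dy).
\]
These primes are distinct and exceed $y$. Let $\chi_i$ modulo $q_i$ have order $d$, and write $\chi_i(p)=\zeta^{a_{p,i}}$ for $p\le y$, where $\zeta$ generates $\mu_d$ and $a_{p,i}\in\mb Z$. The $r$ linear equations $\sum_ia_{p,i}c_i=0$ have an integer solution with $\gcd(c_1,\dots,c_{r+1})=1$. Then $\chi=\prod_{d\nmid c_i}\chi_i^{c_i}$ is primitive, has order exactly $d$, and equals $1$ at every $p\le y$. Its conductor satisfies $\log q\ll\pi(y)\log(dy)\ll y\log d$.

(b) We use the following case of a theorem of Thorner and Zaman \cite[Thm.~1.1]{TZ}, which makes a bound of Weiss explicit. Let $M/\mb Q$ be Galois, and let $K$ be a subfield, of degree $n_K$ and absolute discriminant $D_K$, with $M/K$ abelian. Let $\mc Q$ be the largest norm of the conductor of a character of $\mathrm{Gal}(M/K)$. Then some prime $q\ll(D_K\mc Q\,n_K^{n_K})^{694}$ splits completely in $M$.

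Take $K=\mb Q(\mu_d)$ and $M=K(p^{1/d}:p\le y)$, so that $\mathrm{Gal}(M/K)$ has exponent dividing $d$. A prime of $K$ not dividing $d$ is at most tamely ramified in $M$, and is unramified unless it lies above some $p\le y$. At a prime dividing $d$, every local unit congruent to $1$ modulo $d^3$ is a $d$th power, by Hensel's lemma. So all the conductors divide $d^3\prod_{p\le y}p$. As $n_K\le d$ and $D_K\le d^d$, we obtain a completely split prime $q$ with $\log q\ll d(y+\log d)$.

Every $p\le y$ ramifies in $M/\mb Q$, so $q>y\ge2$. Therefore $q\equiv1\pmod d$, and every $p\le y$ is a non-zero $d$th power modulo $q$. Any character of order $d$ modulo $q$ has the required property.
\end{proof}

\end{document}
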